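\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Sharp Uniform Resolvent Estimates for the
Discrete Schr\"odinger Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let \(R_0(z)\) denote the resolvent of the discrete Laplacian on
\(\mathbb Z^d\). For \(d\geq5\), Chen showed that \(R_0(z)\) maps
\(\ell^p\) to \(\ell^{p'}\) uniformly in \(z\) exactly when
\[
1\leq p\leq\frac{2(d+2)}{d+5},
\]
and also found the sharp range away from the thresholds. We give a short
proof that uses neither the Fermi surfaces nor Strichartz estimates. The
frequency torus is cut into products of dyadic arcs, and one estimate
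handles all of them. The proof also covers \(d=4\), where it removes the
logarithmic loss from the known \(\ell^{4/3}\)-to-\(\ell^4\) bound.
\end{abstract}

\maketitle

\section{Introduction}

Kenig, Ruiz, and Sogge \cite{KRS} proved that the resolvent of the
Laplacian on \(\mathbb R^d\), \(d\geq3\), maps \(L^{2d/(d+2)}\) to
\(L^{2d/(d-2)}\) with a bound independent of the spectral parameter. On
\(\mathbb Z^d\) the dispersion relation is a sum of cosines. Their
inflection points slow down dispersion, and in high dimensions this
changes the admissible exponents.

Korotyaev and M{\o}ller \cite{KM} obtained lattice resolvent estimates by
writing the propagator as a product of Bessel functions. Tadano and Taira
\cite{TT} deduced the uniform \(\ell^p\)-to-\(\ell^{p'}\) bound for
\(p\leq2d/(d+3)\), \(d\geq4\), from Strichartz estimates, and gave a Knapp
example that excludes \(p>2(d+2)/(d+5)\). Taira \cite{Taira} treated
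dimension three. Chen \cite{Chen} closed the gap for \(d\geq5\),
determined the sharp range away from the thresholds, and reached the
endpoint \(p=4/3\) in dimension four up to the square root of a logarithm.

Chen's proof first establishes Fourier decay for surface measure on the
level sets of the symbol. This requires Airy-type bounds for cubic phases,
a reduction to product amplitudes, and several kinds of coordinate patches.
A theorem of Cuenin \cite{Cuenin} converts the decay into resolvent bounds
at regular points. The critical points are handled separately, by the
endpoint theorem of Keel and Tao \cite{KT}. The proof given here needs none
of these steps, and it has no loss in dimension four.

\subsection*{Main results}
Throughout, \(d\geq4\), \(\mathbb T=\mathbb R/2\pi\mathbb Z\), and
\(\widehat f(\theta)=\sum_{n\in\mathbb Z^d}f(n)e^{-in\cdot\theta}\).
Define \(H_0\) by \(\widehat{H_0f}=h_0\widehat f\), where
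\[
h_0(\theta)=2d-2\sum_{j=1}^d\cos\theta_j,
\]
and put \(R_0(z)=(H_0-z)^{-1}\) for \(z\notin[0,4d]\). The thresholds are
the critical values \(0,4,\dots,4d\) of \(h_0\), and \(D_\delta\) is the
set of \(z\in\mathbb C\) at distance at least \(\delta\) from all of them.
We write \(p'\) for the conjugate exponent and \(\|\cdot\|_{p\to q}\) for
the norm in \(\mathcal B(\ell^p,\ell^q)\). For an integer \(1\leq m\leq d\)
and \(\delta>0\), set
\[
s_m=\frac{3d-m+4}{6},
\qquad
\Omega_{m,\delta}
=\bigl\{z\in\mathbb C\setminus[0,4d]:|z-2d|\geq2(d-m-1)+\delta\bigr\}.
\]

\begin{theorem}[Uniform resolvent estimates]\label{thm:resolvent}
Let \(4\leq m\leq d\) and \(\delta>0\). There is \(C=C(d,\delta)\) such
that, for all \(z\in\Omega_{m,\delta}\) and all multiplication operators
\(W_1,W_2\),
\begin{align}
\|R_0(z)\|_{p\to p'}&\leq C,
&&1\leq p\leq\frac{2s_m}{s_m+1},\label{eq:main}\\
\|W_1R_0(z)W_2\|_{2\to2}&\leq C\|W_1\|_r\|W_2\|_r,
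&&1\leq r\leq2s_m.\label{eq:weighted}
\end{align}
In particular, taking \(m=d\) and \(m=d-1\), these estimates hold
\begin{enumerate}
\item[(i)] for \(d\geq4\) and all \(z\notin[0,4d]\), when
\[
1\leq p\leq\frac{2(d+2)}{d+5},\qquad 1\leq r\leq\frac{2(d+2)}3;
\]
\item[(ii)] for \(d\geq5\) and all \(z\notin[0,4d]\) with
\(|z-2d|\geq\delta\), when
\[
1\leq p\leq\frac{2(2d+5)}{2d+11},\qquad 1\leq r\leq\frac{2d+5}3.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Necessary conditions]\label{thm:sharp}
Let \(1\leq m\leq d\) and \(1\leq p\leq2\). If
\(\|R_0(2m+i\varepsilon)\|_{p\to p'}\) stays bounded as
\(\varepsilon\downarrow0\), then \(p\leq2s_m/(s_m+1)\).
Hence, for \(\delta\leq2\), the range in \eqref{eq:main} is sharp, and a
uniform bound on \(D_\delta\setminus\mathbb R\) forces \(p\) into the range
\textup{(i)} if \(d\) is odd and into the range \textup{(ii)} if \(d\) is
even.
\end{theorem}

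Fourier decay plays no part in the proofs of these two theorems, but it
follows from the same one-dimensional lemma, so we record it too. Let
\(d\sigma_\lambda\) be surface measure on
\(M_\lambda=\{h_0=\lambda,\ \nabla h_0\neq0\}\).

\begin{theorem}[Local Fourier decay]\label{thm:decay}
Let \(\theta^0\in\mathbb T^d\) be any point, critical or not, and put
\(\lambda=h_0(\theta^0)\) and \(m=\#\{j:\cos\theta^0_j=0\}\). If \(\chi\)
is smooth and supported in a small enough neighborhood of \(\theta^0\),
then, for \(x\in\mathbb Z^d\) and \(R=2+|x|\),
\[
\left|\int_{M_\lambda}e^{-ix\cdot\theta}\chi\,d\sigma_\lambda\right|
\leq C
\begin{cases}
R^{-(d-2)/2},&m\leq3,\\
R^{-(d-2)/2}\log R,&m=4,\\
R^{-(d-m)/2-(m-1)/3},&m\geq5.
\end{cases}
\]
\end{theorem}

\begin{remark}
When \(d\) is even, \(2d\) is a threshold, so (ii) applies on
\(D_\delta\setminus\mathbb R\). Thus Theorem~\ref{thm:resolvent} contains
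every assertion of \cite[Theorem~1.2]{Chen}. For \(d=4\), part (i) is the
lossless endpoint left open in \cite[Remark~1.4]{Chen}. The cases \(m<d\)
show that the obstructions with \(m\geq4\) listed in
\cite[Remark~8.3]{Chen} are optimal. Theorems~\ref{thm:sharp} and
\ref{thm:decay} recover Theorems~1.3 and~1.1 of \cite{Chen}, the latter
without its logarithms for \(1\leq m\leq3\).
\end{remark}

\subsection*{Proof strategy and organization}
We divide the circle into dyadic arcs \(I\) that accumulate at the zeros of
\(\sin\theta\cos\theta\). Let \(K_I(n,t)\) be the one-dimensional
propagator with frequencies restricted to \(I\). Van der Corput's lemma and
Plancherel's theorem give
\[
\int_0^\infty t\,|K_I(n,t)|^4\,dt
\lesssim\frac{|I|}{\inf_I|\cos\theta|\,\inf_I|\sin\theta|}\lesssim1.
\]
Sine and cosine enter symmetrically here, which is why critical points and
inflection points need no separate treatment. On a product of arcs the
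propagator factors, and interpolation turns this inequality into a
resolvent bound that is uniform over the products. Since
\(p\leq2\leq p'\), orthogonality controls the whole resolvent by the
supremum of its pieces. No sum over scales is taken, so no logarithm
appears.

Several ingredients come from earlier work. Time moments of the factored
propagator were estimated by H\"older's inequality in
\cite[Section~3]{KM}. The cosine variable, the combination of van der
Corput's lemma with Plancherel's theorem, and the role of the exponent
\(4\) all appear in \cite{Chen}. Complex powers and Littlewood--Paley
summation are standard in this subject and are used in \cite{KRS}. What we
add is the decomposition on which the displayed bound is uniform. The
results we quote for Theorem~\ref{thm:resolvent} are van der Corput's
second-derivative lemma, M.~Riesz's theorem, and complex interpolation.
Each is stated where it is used.

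Section~\ref{sec:app} notes a consequence of the new endpoint.
Sections~\ref{sec:red}--\ref{sec:boxes} contain the entire proof of
Theorem~\ref{thm:resolvent}. Theorems~\ref{thm:sharp} and \ref{thm:decay}
are proved in Sections~\ref{sec:sharp} and \ref{sec:decay}. Implicit
constants depend only on \(d\) and \(\delta\), and in
Section~\ref{sec:decay} also on \(\theta^0\) and \(\chi\).

\section{Applications}\label{sec:app}

Spectral consequences of uniform resolvent bounds are developed in
\cite[Section~2]{Chen}. In dimension four the critical class of potentials
can now be included.

\begin{proposition}[Birman--Schwinger bound in dimension four]
For complex-valued \(V\in\ell^2(\mathbb Z^4)\) and \(z\notin[0,16]\),
\[
\bigl\||V|^{1/2}R_0(z)|V|^{1/2}\bigr\|_{2\to2}\leq C\|V\|_2 .
\]
If \(C\|V\|_2<1\), then \(H_0+V\) has no eigenvalue outside \([0,16]\).
\end{proposition}

\begin{proof}
The bound is \eqref{eq:weighted} with \(r=4\). If \((H_0+V)u=zu\) with
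\(u\in\ell^2\), then \(u=-R_0(z)Vu\). By \eqref{eq:main},
\(\|u\|_4\leq C\|V\|_2\|u\|_4\), so \(u=0\).
\end{proof}

\section{Resolvent reductions}\label{sec:red}

Let \(\mathcal I\) be the family of arcs
\[
\frac{k\pi}2\pm I_j,
\qquad I_j=(2^{-j}\pi,2^{1-j}\pi),
\qquad k\in\{0,1,2,3\},\quad j\geq3,
\]
and let \(\mathcal Q\) be the family of all products of \(d\) arcs from
\(\mathcal I\). Up to null sets, \(\mathcal I\) partitions \(\mathbb T\)
and \(\mathcal Q\) partitions \(\mathbb T^d\). For a set \(Q\) of
frequencies, \(P_Q\) denotes the Fourier multiplier with symbol
\(\mathbf 1_Q\).

The first lemma is a weak form of the classical Littlewood--Paley
inequality \cite[Chapter~7]{EG}. In the range we need, it has a quick proof
in the spirit of Paley's argument for even exponents; see \cite{Pierce}
for that method.

\begin{lemma}[Dyadic orthogonality]\label{lem:LP}
For \(4/3\leq p\leq2\),
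\[
\sum_{Q\in\mathcal Q}\|P_Qf\|_p^2\lesssim\|f\|_p^2 .
\]
\end{lemma}

\begin{proof}
Since \(p\leq2\), Minkowski's inequality lets us apply the
one-dimensional case to each variable in turn. In one dimension,
modulation and reflection reduce the claim to
\(\sum_{j}\|P_{I_j}f\|_p^2\lesssim\|f\|_p^2\). This says that
\(f\mapsto(P_{I_j}f)_j\) is bounded from \(\ell^p\) to \(\ell^2(\ell^p)\),
which is clear for \(p=2\). By the Riesz--Thorin theorem for mixed norms
\cite{BP}, it remains to treat \(p=4/3\). The dual statement is that, for
finite sums,
\begin{equation}\label{eq:dual}
\Bigl\|\sum_jP_{I_j}u_j\Bigr\|_4^2\lesssim\sum_j\|u_j\|_4^2,
\qquad u_j\in\ell^2(\mathbb Z).
\end{equation}

Put \(g_j=P_{I_j}u_j\), \(G_l=\sum_{j\geq l}g_j\), and
\(M=\max_l\|G_l\|_4\). By telescoping,
\[
G_l^2=\sum_{j\geq l}g_j(G_j+G_{j+1}).
\]
The \(j\)th term has Fourier support in \([2^{-j}\pi,2^{2-j}\pi]\), and
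almost every point lies in at most two of these intervals. Hence
\[
\|G_l\|_4^4\leq2\sum_j\|g_j(G_j+G_{j+1})\|_2^2
\leq8M^2\sum_j\|g_j\|_4^2 .
\]
Maximizing over \(l\) gives \(M^2\leq8\sum_j\|g_j\|_4^2\). M.~Riesz's
theorem \cite[Chapter~6]{EG} states that the operators \(P_I\), with \(I\)
an arc, are uniformly bounded on \(\ell^q(\mathbb Z)\) for each
\(1<q<\infty\). So \(\|g_j\|_4\lesssim\|u_j\|_4\), and \eqref{eq:dual}
follows.
\end{proof}

The convolution kernel of \(P_Qe^{-itH_0}\) is
\[
U_Q(n,t)=(2\pi)^{-d}\int_Qe^{i(n\cdot\theta-th_0(\theta))}\,d\theta .
\]

\begin{proposition}[Time moments imply resolvent bounds]\label{prop:moment}
Let \(Q\in\mathcal Q\), \(s>1\), and \(p=2s/(s+1)\). If
\[
\sup_{n\in\mathbb Z^d}\int_0^\infty t^{s-1}|U_Q(n,t)|\,dt\leq A,
\]
then \(\|P_QR_0(z)\|_{p\to p'}\leq C_sA^{1/s}\) for all
\(z\in\mathbb C\setminus\mathbb R\).
\end{proposition}

\begin{proof}
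We use Stein's interpolation theorem \cite{Stein56} in the following form.
Let \(T_\zeta\) be an entire \(\mathcal B(\ell^2)\)-valued function that is
bounded on the strip \(0\leq\operatorname{Re}\zeta\leq s\). If
\(\|T_{i\tau}\|_{2\to2}\leq A_0\) and
\(\|T_{s+i\tau}\|_{1\to\infty}\leq A_1\) for all real \(\tau\), then
\(\|T_1\|_{p\to p'}\leq A_0^{1-1/s}A_1^{1/s}\).

By taking adjoints, we may assume \(\operatorname{Im}z>0\). Then
\(w=i(h_0-z)\) has real part \(\operatorname{Im}z>0\). Let \(T_\zeta\) be
the multiplier with symbol \(e^{\zeta^2}\mathbf 1_Qw^{-\zeta}\), using the
principal branch. For fixed \(z\), this family is entire and bounded on the
strip, and \(\|T_{i\tau}\|_{2\to2}\leq e^{-\tau^2+\pi|\tau|/2}\leq e\).
For \(\operatorname{Re}\zeta=s\), Euler's formula
\(\Gamma(\zeta)w^{-\zeta}=\int_0^\infty t^{\zeta-1}e^{-tw}\,dt\) shows that
\(T_\zeta\) has the kernel
\[
\frac{e^{\zeta^2}}{\Gamma(\zeta)}
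\int_0^\infty t^{\zeta-1}e^{itz}U_Q(n,t)\,dt .
\]
Here \(|e^{itz}|\leq1\), and \(e^{\zeta^2}/\Gamma(\zeta)\) is bounded on
this line by Stirling's formula. Thus
\(\|T_{s+i\tau}\|_{1\to\infty}\leq C_sA\). Since \(T_1=-ie\,P_QR_0(z)\),
the proposition follows.
\end{proof}

\section{One-dimensional estimates}\label{sec:1d}

For an arc \(I\), an integer \(n\), and real \(t\), define
\[
K_I(n,t)=\frac1{2\pi}\int_Ie^{i(n\theta+2t\cos\theta)}\,d\theta,
\qquad
b_I=\inf_I|\sin\theta|,
\qquad
c_I=\inf_I|\cos\theta| .
\]

\begin{lemma}[The propagator on an arc]\label{lem:arc}
For every arc \(I\), uniformly in \(n\),
\begin{equation}\label{eq:basic}
|K_I(n,t)|\leq|I|,
\qquad
c_I|t|\,|K_I(n,t)|^2\lesssim1,
\qquad
b_I\int_{\mathbb R}|K_I(n,t)|^2\,dt\leq|I| .
\end{equation}
Uniformly in \(I\in\mathcal I\) and \(n\),
\begin{equation}\label{eq:dyadic}
|K_I(n,t)|\lesssim|t|^{-1/3},
\qquad
\int_0^\infty t\,|K_I(n,t)|^4\,dt\lesssim1 .
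\end{equation}
\end{lemma}

\begin{proof}
The first bound is trivial. The second is van der Corput's lemma
\cite[Chapter~VIII, Proposition~2]{Stein93}: a smooth real phase with
\(|\phi''|\geq\mu>0\) on \(I\) satisfies
\(|\int_Ie^{i\phi}|\leq C\mu^{-1/2}\), with \(C\) absolute. For the third,
we may assume \(b_I>0\), so that \(u=2\cos\theta\) is a coordinate on
\(I\). Plancherel's theorem in \(u\) gives
\[
\int_{\mathbb R}|K_I(n,t)|^2\,dt
=\frac1{2\pi}\int_{u(I)}\frac{du}{4\sin^2\theta}
=\frac1{4\pi}\int_I\frac{d\theta}{|\sin\theta|}
\leq\frac{|I|}{b_I}.
\]

If \(I\in\mathcal I\), one of \(b_I,c_I\) is at least \(1/\sqrt2\) and the
other equals \(\sin|I|\geq2|I|/\pi\). Therefore
\begin{equation}\label{eq:whitney}
|I|\leq3b_Ic_I .
\end{equation}
Combining this with \eqref{eq:basic}, we get
\[
|t|\,|K_I|^3\lesssim\frac{|I|}{c_I}\leq3,
\qquad
\int_0^\infty t\,|K_I|^4\,dt
\lesssim\frac1{c_I}\int_{\mathbb R}|K_I|^2\,dt
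\leq\frac{|I|}{b_Ic_I}\leq3 .\qedhere
\]
\end{proof}

\section{Dyadic boxes and the resolvent estimates}\label{sec:boxes}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
Write
\[
s=s_m=2+\frac{m-4}3+\frac{d-m}2,
\qquad
p=\frac{2s}{s+1}\in[4/3,2).
\]
It suffices to prove \eqref{eq:main} for this \(p\). Indeed,
\(1/p=1/2+1/(2s)\), so H\"older's inequality then gives
\eqref{eq:weighted} for \(r=2s\). Smaller \(p\) and \(r\) follow from the
nesting of the sequence spaces. We may also assume that \(z\) is not real,
since a real \(z\in\Omega_{m,\delta}\) is the limit of the points
\(z+i\varepsilon\in\Omega_{m,\delta}\).

We claim that
\begin{equation}\label{eq:box}
\|P_QR_0(z)\|_{p\to p'}\lesssim1
\qquad\text{for every }Q=J_1\times\dots\times J_d\in\mathcal Q .
\end{equation}
Put \(\eta=\delta/(16d)\), and call an arc \(I\) \emph{flat} if
\(c_I<\eta\).

Suppose that at most \(m\) sides of \(Q\) are flat, as is automatic when
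\(m=d\). Order the sides so that \(J_{m+1},\dots,J_d\) are not flat. We
have
\[
|U_Q(n,t)|=\prod_{j=1}^d|K_{J_j}(n_j,t)| .
\]
By Lemma~\ref{lem:arc}, the factors with \(4<j\leq m\) are
\(O(t^{-1/3})\) and those with \(j>m\) are \(O(t^{-1/2})\). Hence
\[
\int_0^\infty t^{s-1}|U_Q(n,t)|\,dt
\lesssim\int_0^\infty t\prod_{j=1}^4|K_{J_j}(n_j,t)|\,dt
\leq\sum_{j=1}^4\int_0^\infty t\,|K_{J_j}(n_j,t)|^4\,dt
\lesssim1,
\]
and Proposition~\ref{prop:moment} gives \eqref{eq:box}.

Suppose instead that at least \(m+1\) sides are flat. On a flat side
\(I\), \eqref{eq:whitney} gives \(|\cos\theta|\leq c_I+|I|<4\eta\). So on
\(Q\),
\[
|h_0-2d|\leq2(d-m-1)+8d\eta\leq|z-2d|-\delta/2 .
\]
Thus \(\|P_QR_0(z)\|_{p\to p'}\leq\|P_QR_0(z)\|_{2\to2}\leq2/\delta\),
which completes the proof of \eqref{eq:box}.

Finally, let \(f,g\in\ell^p\subset\ell^2\). By \eqref{eq:box}, the
Cauchy--Schwarz inequality, and Lemma~\ref{lem:LP},
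\[
|\langle R_0(z)f,g\rangle|
\leq\sum_{Q\in\mathcal Q}|\langle P_QR_0(z)P_Qf,P_Qg\rangle|
\lesssim\sum_{Q\in\mathcal Q}\|P_Qf\|_p\|P_Qg\|_p
\lesssim\|f\|_p\|g\|_p .\qedhere
\]
\end{proof}

\section{Necessary conditions and sharpness}\label{sec:sharp}

The frequency boxes below are those of \cite[Section~8]{Chen}; the
obstruction for \(m=d\) goes back to \cite{TT}. We test on the indicator of
the dual box, whose norms are explicit.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let \(\theta^0\) have its first \(m\) coordinates equal to \(\pi/2\) and
the others equal to \(0\). Then
\[
h_0(\theta^0+y)-2m=2\sum_{j\leq m}\sin y_j+2\sum_{j>m}(1-\cos y_j).
\]
Define \(L\in SL_d(\mathbb Z)\) by \(Ly=(y_1+\dots+y_m,y_2,\dots,y_d)\).
For small \(\varepsilon>0\), put \(\rho_1=\varepsilon\),
\(\rho_j=\varepsilon^{1/3}\) for \(2\leq j\leq m\), and
\(\rho_j=\varepsilon^{1/2}\) for \(j>m\). Their product is
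\(\varepsilon^s\), where \(s=s_m\). Set
\[
B=\{y:|(Ly)_j|\leq\rho_j\text{ for all }j\},
\qquad
S=\{L^{T}k:k\in\mathbb Z^d,\ |k_j|\leq(d\rho_j)^{-1}\text{ for all }j\}.
\]
Then \(|B|\simeq\varepsilon^s\) and \(\#S\simeq\varepsilon^{-s}\). For
\(y\in B\) and \(n\in S\), we have \(|n\cdot y|\leq1\) and
\(|h_0(\theta^0+y)-2m|\lesssim\varepsilon\).

Take \(f(n)=e^{in\cdot\theta^0}\mathbf 1_S(n)\). Since \(\cos1>1/2\), we
have \(|\widehat f|\geq\#S/2\) on \(\theta^0+B\). Therefore
\[
\operatorname{Im}\langle R_0(2m+i\varepsilon)f,f\rangle
=(2\pi)^{-d}\int_{\mathbb T^d}
\frac{\varepsilon|\widehat f|^2}{(h_0-2m)^2+\varepsilon^2}\,d\theta
\gtrsim\varepsilon^{-1-s},
\qquad
\|f\|_p^2\simeq\varepsilon^{-2s/p}.
\]
A uniform bound thus requires \(1+s\leq2s/p\), which is the first
assertion.

For \(\delta\leq2\), the point \(2m+i\varepsilon\) lies in
\(\Omega_{m,\delta}\), and it lies in \(D_\delta\) whenever \(m\) is odd.
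The statements about \(D_\delta\) follow by choosing \(m=d\) for odd \(d\)
and \(m=d-1\) for even \(d\).
\end{proof}

\section{Local Fourier decay}\label{sec:decay}

Nothing above depends on this section. From \cite{Chen} we keep the Fourier
expansion of the amplitude and the dyadic rescaling at critical points. The
oscillatory integrals are estimated by \eqref{eq:basic}.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Choose arcs \(J_j\) centered at \(\theta_j^0\), of length at most
\(\pi/2\), with \(c_{J_j}>0\) whenever \(\cos\theta^0_j\neq0\). Assume that
\(\operatorname{supp}\chi\) lies in \(\prod_jJ_j\), is within distance
\(1\) of \(\theta^0\), and contains no critical point except possibly
\(\theta^0\). For a smooth function
\(a=\sum_\nu a_\nu e^{i\nu\cdot\theta}\) supported in \(\prod_jJ_j\) and
away from the critical points, put
\[
F_a(t)=\int_{\mathbb T^d}e^{-i(x\cdot\theta+th_0(\theta))}a(\theta)\,d\theta .
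\]
The coarea formula with Fourier inversion in \(t\), and the Fourier series
of \(a\), give respectively
\begin{equation}\label{eq:coarea}
\left|\int_{M_\lambda}e^{-ix\cdot\theta}
\frac{a\,d\sigma_\lambda}{|\nabla h_0|}\right|
\leq\int_{\mathbb R}|F_a(t)|\,dt,
\qquad
|F_a(t)|\lesssim\sum_\nu|a_\nu|\prod_{j=1}^d|K_{J_j}(\nu_j-x_j,t)| .
\end{equation}

\medskip
\noindent\emph{Regular points.}
Take \(a=\chi|\nabla h_0|\). We may assume \(x\neq0\). Let
\(E=\{t:R/C_0\leq|t|\leq C_0R\}\), with \(C_0\) large. For \(t\notin E\),
we have \(|x+t\nabla h_0|\gtrsim R+|t|\) on the support of \(a\).
Integration by parts gives \(|F_a(t)|\lesssim(R+|t|)^{-d-1}\), so these
\(t\) contribute \(O(R^{-d})\).

On \(E\), each of the \(d-m\) factors with \(\cos\theta_j^0\neq0\) is
\(O(R^{-1/2})\). This settles the case \(m=0\). Otherwise, let
\(K=K_{J_j}(n,\cdot)\) be one of the other \(m\) factors. For \(\rho>0\),
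write \(K=K_1+K_2\), where \(K_1\) is the contribution of
\(|\theta-\theta_j^0|\leq\rho\). By \eqref{eq:basic},
\[
|K_1|\leq2\rho,
\qquad
\int_{\mathbb R}|K_1|^2\,dt\lesssim\rho,
\qquad
|K_2|\leq C_1(R\rho)^{-1/2}\quad\text{on }E .
\]
The choice \(\rho=R^{-1/3}\) gives \(|K|\leq C_2R^{-1/3}\) on \(E\). The
choice \(\rho=4C_1^2/(R\alpha^2)\) and Chebyshev's inequality give
\(|\{t\in E:|K|>\alpha\}|\lesssim R^{-1}\alpha^{-4}\). Thus, uniformly in
\(n\),
\[
\int_E|K|^m\,dt
\lesssim\int_0^{C_2R^{-1/3}}\alpha^{m-1}\min(R,R^{-1}\alpha^{-4})\,d\alpha
\lesssim
\begin{cases}
R^{1-m/2},&1\leq m\leq3,\\
R^{-1}\log R,&m=4,\\
R^{-(m-1)/3},&m\geq5.
\end{cases}
\]
By H\"older's inequality, the integral over \(E\) of the product of the
\(m\) factors obeys the same bound. Multiplying by \(R^{-(d-m)/2}\) and
summing over \(\nu\) in \eqref{eq:coarea} proves the estimate.

\medskip
\noindent\emph{Critical points.}
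Now \(m=0\). Choose a smooth \(\beta\geq0\) supported in
\(1/2\leq|v|\leq2\) such that \(\sum_\rho\beta(y/\rho)=1\) for
\(0<|y|\leq1\), where \(\rho\) runs over \(1,1/2,1/4,\dots\). For each
\(\rho\), take \(a=\chi|\nabla h_0|\,\beta((\theta-\theta^0)/\rho)\). Since
\(|\nabla h_0(\theta^0+y)|^2=4\sum_j\sin^2y_j\), the functions
\(v\mapsto\rho^{-1}a(\theta^0+\rho v)\) form a bounded family in
\(C_c^\infty\). Hence \(|a_\nu|\lesssim\rho^{d+1}(1+\rho|\nu|)^{-d-1}\) and
\(\sum_\nu|a_\nu|\lesssim\rho\). By \eqref{eq:basic} and
\eqref{eq:coarea},
\[
|F_a(t)|\lesssim\rho(1+|t|)^{-d/2}.
\]
Taking \(x=0\) and \(\chi\geq0\) and summing over \(\rho\) shows that
\(\sigma_\lambda\) is finite near \(\theta^0\). So the surface integral is
the sum of its dyadic pieces, and we may assume \(x\neq0\).

For \(|t|\leq R/C_0\), the rescaled phase
\(\rho x\cdot v+th_0(\theta^0+\rho v)\) has gradient \(\gtrsim\rho R\), and
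all its derivatives of positive order are \(O(\rho R)\). Integrating by
parts \(d\) times gives
\(|F_a(t)|\lesssim\rho^{d+1}(\rho R)^{-d}=\rho R^{-d}\). The two bounds
together yield
\[
\int_{\mathbb R}|F_a(t)|\,dt\lesssim\rho R^{-(d-2)/2},
\]
and summing over \(\rho\) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
A.~Benedek and R.~Panzone,
\emph{The spaces \(L^p\), with mixed norm},
Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{Chen}
Y.~Chen,
\emph{Uniform resolvent estimates for the discrete Schr\"odinger operator
in higher dimensions},
arXiv:2608.25458 (2026).

\bibitem{Cuenin}
J.-C.~Cuenin,
\emph{Eigenvalue estimates for bilayer graphene},
Ann. Henri Poincar\'e \textbf{20} (2019), 1501--1516.

\bibitem{EG}
R.~E.~Edwards and G.~I.~Gaudry,
\emph{Littlewood--Paley and Multiplier Theory},
Ergeb. Math. Grenzgeb., vol.~90, Springer, 1977.

\bibitem{KT}
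M.~Keel and T.~Tao,
\emph{Endpoint Strichartz estimates},
Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KRS}
C.~E.~Kenig, A.~Ruiz, and C.~D.~Sogge,
\emph{Uniform Sobolev inequalities and unique continuation for second order
constant coefficient differential operators},
Duke Math. J. \textbf{55} (1987), 329--347.

\bibitem{KM}
E.~L.~Korotyaev and J.~S.~M{\o}ller,
\emph{Weighted estimates for the Laplacian on the cubic lattice},
Ark. Mat. \textbf{57} (2019), 397--428.

\bibitem{Pierce}
L.~B.~Pierce,
\emph{On superorthogonality},
J. Geom. Anal. \textbf{31} (2021), 7096--7183.

\bibitem{Stein56}
E.~M.~Stein,
\emph{Interpolation of linear operators},
Trans. Amer. Math. Soc. \textbf{83} (1956), 482--492.

\bibitem{Stein93}
E.~M.~Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals},
Princeton University Press, 1993.

\bibitem{TT}
Y.~Tadano and K.~Taira,
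\emph{Uniform bounds of discrete Birman--Schwinger operators},
Trans. Amer. Math. Soc. \textbf{372} (2019), 5243--5262.

\bibitem{Taira}
K.~Taira,
\emph{Uniform resolvent estimates for the discrete Schr\"odinger operator
in dimension three},
J. Spectr. Theory \textbf{11} (2021), 1831--1855.

\end{thebibliography}
\end{document}
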